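# A change-of-variables proof of the limit theorem for Diaconis–Ylvisaker prior penalized $p/n\to\kappa\in(0,1)$ logistic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Sterzinger and Kosmidis on the almost sure aggregate behaviour of the maximum Diaconis–Ylvisaker prior penalized likelihood estimator in high-dimensional logistic regression. The proof rests on one finite-sample inequality. Adding a suitable multiple of the residuals to the fitted linear predictors, and standardising, gives a vector whose distribution is at most $5\sqrt p$ times the standard normal distribution. We derive this inequality from the Cauchy–Binet formula and a change of variables. A fourth-moment bound and the monotonicity of the logistic function then yield the theorem, without its nonsingular Jacobian assumption. The argument uses no message passing, Gaussian comparison inequality, random matrix theory or prior bound on the estimator.

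## 1 Introduction

### 1.1 Logistic regression

Let $X$ be an $n\times p$ matrix with rows $x_1^\top,\ldots,x_n^\top$. Given $X$, let $y_1,\ldots,y_n\in\{0,1\}$ be independent with

$$
\Pr(y_i=1\mid x_i)=\zeta'(x_i^\top\beta_0),\qquad \zeta(t)=\log(1+e^t). \tag{1}
$$

When the covariates are normal and $p/n\to\kappa\in(0,1)$, the maximum likelihood (ML) estimate of $\beta_0$ exists only on one side of a phase transition curve (Candès and Sur, 2020). Where it exists, it is biased and more variable than classical theory predicts (Sur and Candès, 2019).

### 1.2 Maximum penalized likelihood estimation

Penalizing the likelihood by the conjugate prior of Diaconis and Ylvisaker (1979) gives finite estimates on both sides of that curve (Rigon and Aliverti, 2023). The result is the maximum Diaconis–Ylvisaker prior penalized likelihood (MDYPL) estimator. Sterzinger and Kosmidis (2023, Theorem 3.1) show that its coordinates behave, in aggregate, like a rescaled signal plus normal noise. Their estimation and inference procedures are built on that theorem.

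### 1.3 Existing approaches to proportional asymptotics

Following Sur and Candès (2019), the original proof approximates the estimator by an approximate message passing recursion and invokes state evolution (Bayati and Montanari, 2011; Javanmard and Montanari, 2013). The binary responses must first be smoothed. Removing the smoothing requires the limiting equations to have a nonsingular Jacobian.

A second approach uses the convex Gaussian min–max theorem (Thrampoulidis et al., 2018), which Salehi et al. (2019) apply to logistic regression. Sterzinger (2026) carries it out in full for MDYPL with a fitted intercept and a general prior mode, with no Jacobian condition. That proof confines the estimator to a compact set, reduces an auxiliary optimisation to a scalar saddle point problem, treats its boundary, and establishes strict gaps between restricted optimal values.

Closest in method to the current work are the Kac–Rice analyses of Maillard et al. (2020) and Asgari et al. (2025). The latter obtain sharp asymptotics for convex losses. They estimate an expected Hessian determinant by random matrix theory, and then minimise a rate function over probability measures.

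### 1.4 Our contribution

We 1) prove a finite-sample Gaussian domination inequality for the minimiser of a smooth convex function over a random subspace; 2) deduce the theorem of Sterzinger and Kosmidis (2023) from it, with almost sure convergence and without the Jacobian condition; and 3) recover their results on correlated covariates and adjusted $Z$-statistics.

The simplification comes from never estimating the Kac–Rice determinant. Its expectation is a constant times one term in the Jacobian of an injective map, so a change of variables absorbs it. To our knowledge, the resulting inequality is new.

Several ingredients are not new. The Kac–Rice method is classical (Azaïs and Wschebor, 2009), although we prove the one inequality that we need. Expanding the Jacobian of a normal displacement in symmetric polynomials of curvatures is the device behind Steiner's formula; see McCoy and Tropp (2014) and Amelunxen et al. (2014) for cones. The approximate normality of residual-corrected predictors appears in El Karoui et al. (2013) and Bellec (2022). Our monotonicity step is a finite-sample relative of the Hilbert space uniqueness arguments of Bellec and Koriyama (2023) and Koriyama and Bellec (2025). The use of rotational invariance follows Zhao et al. (2022).

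All proofs are in the Supplementary Material that follows Section 4.

## 2 Maximum Diaconis–Ylvisaker prior penalized likelihood

With prior mode zero and shrinkage parameter $\alpha\in(0,1)$, the penalized log-likelihood equals $-F(X\beta)/\alpha$ up to a constant, where

$$
F(\eta)=\sum_{i=1}^n\{\zeta(\eta_i)-y_i^*\eta_i\},\qquad y_i^*=\alpha y_i+\frac{1-\alpha}{2}. \tag{2}
$$

The MDYPL estimator $\hat\beta$ minimises $F(X\beta)$. Applying $\zeta'$ elementwise, $\nabla F(\eta)=\zeta'(\eta)-y^*$. The Hessian of $F$ is positive definite, and $F$ is coercive because $0<y_i^*<1$. Hence $\hat\beta$ exists and is unique whenever $X$ has full column rank. The boundary value $\alpha=1$ gives the ML estimator.

## 3 Asymptotic behaviour of the MDYPL estimator

### 3.1 Preamble

We adopt the setting of Sterzinger and Kosmidis (2023). (i) *Proportional asymptotics*: $p/n\to\kappa\in(0,1)$. (ii) *Normal covariates*: the $x_i$ are independent $\mathrm N(0,n^{-1}I_p)$ vectors. (iii) *Signal strength*: $\operatorname{var}(x_i^\top\beta_0)=\|\beta_0\|^2/n\to\gamma^2\in(0,\infty)$.

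The signal is deterministic; a random signal independent of $X$ is handled by conditioning. Nothing is assumed about the dependence between data sets for different $n$. A function $\psi:\mathbb R^2\to\mathbb R$ is pseudo-Lipschitz of order 2 if, for some constant $L_\psi$ and all $s,t\in\mathbb R^2$,

$$
|\psi(s)-\psi(t)|\le L_\psi(1+\|s\|+\|t\|)\|s-t\|.
$$

### 3.2 Aggregate behaviour

Let $Z\sim\mathrm N(0,\gamma^2)$ and $G\sim\mathrm N(0,1)$ be independent. For $b>0$, let $\operatorname{prox}_{b\zeta}(x)=\arg\min_t\{b\zeta(t)+(x-t)^2/2\}$, and put

$$
H_1=\operatorname{prox}_{b\zeta}\Big(\mu Z+\sqrt\kappa\,\sigma G+\frac{1+\alpha}{2}b\Big).
$$

The state evolution equations in $(\mu,b,\sigma)$ are

$$
\begin{aligned}
0&=\mathrm E\Big[2\zeta'(Z)Z\Big\{\frac{1+\alpha}{2}-\zeta'(H_1)\Big\}\Big],\\
1-\kappa&=\mathrm E\Big[\frac{2\zeta'(Z)}{1+b\zeta''(H_1)}\Big],\\
\sigma^2&=\frac{b^2}{\kappa^2}\,\mathrm E\Big[2\zeta'(Z)\Big\{\frac{1+\alpha}{2}-\zeta'(H_1)\Big\}^2\Big].
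\end{aligned} \tag{3}
$$

The sign of $\sigma$ is immaterial, so we take $\sigma\ge0$.

**Theorem 3.1.** *Assume (1) and (i)–(iii), let $\alpha\in(0,1)$, and let $(\mu_*,b_*,\sigma_*)$ solve (3). Suppose that the empirical distribution of the entries of $\beta_0$ converges weakly to the distribution of $\bar\beta$, and that $\|\beta_0\|^2/p\to\mathrm E(\bar\beta^2)<\infty$. Then every pseudo-Lipschitz $\psi$ of order 2 satisfies*

$$
\frac1p\sum_{j=1}^p\psi(\hat\beta_j-\mu_*\beta_{0,j},\,\beta_{0,j})\ \xrightarrow{\ \mathrm{a.s.}\ }\ \mathrm E\{\psi(\sigma_*G,\bar\beta)\}, \tag{4}
$$

*with $G$ independent of $\bar\beta$. For $\alpha=1$, the same holds along those $n$ for which the ML estimate exists.*

This is Theorem 3.1 of Sterzinger and Kosmidis (2023), less the assumption that the Jacobian of (3) is nonsingular at the solution.

### 3.3 Gaussian domination

The main tool holds for general convex functions and involves no limits.

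**Theorem 3.2.** *Let $F:\mathbb R^n\to\mathbb R$ be twice continuously differentiable, with positive definite Hessian everywhere. Fix $z\in\mathbb R^n\setminus\{0\}$ and $1\le d\le n-2$, and let $W$ be an $n\times(d+1)$ matrix of independent $\mathrm N(0,1)$ entries. Let $\mathcal E$ be the event that $[z,W]$ has full column rank and $F$ attains its minimum over the column space at a point*

$$
\hat\eta=\hat\mu z+\hat rW\hat\omega,\qquad \hat r>0,\quad\|\hat\omega\|=1,
$$

*at which $\hat u=\nabla F(\hat\eta)\ne0$. On $\mathcal E$, define*

$$
\hat v=W\hat\omega,\qquad \hat g=\hat v+\sqrt d\,\frac{\hat u}{\|\hat u\|}. \tag{5}
$$

*Then, for $g\sim\mathrm N(0,I_n)$ and every continuous $f:\mathbb R^n\to[0,\infty)$,*

$$
\mathrm E\{f(\hat g)\mathbf 1_{\mathcal E}\}\le5\sqrt d\;\mathrm E\{f(g)\}.
$$

We apply this with $z=X\beta_0$ and $d=p-2$. The factor $5\sqrt d$ is small enough for the strong law of large numbers to pass from $g$ to $\hat g$. The likelihood equations then become an empirical version of (3), and monotonicity of $\zeta'$ forces $(\hat\mu,\hat r)\to(\mu_*,\sqrt\kappa\,\sigma_*)$. Rotational invariance turns this into (4).

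### 3.4 Arbitrary covariate covariance and inference

Replace (ii) and (iii) by $x_i\sim\mathrm N(0,\Sigma)$, with $\Sigma$ positive definite and $\beta_0^\top\Sigma\beta_0\to\gamma^2$. Put

$$
\tau_j^2=1/(\Sigma^{-1})_{jj},\qquad s_j=\sqrt n\,\tau_j\beta_{0,j},\qquad t_j=\sqrt n\,\tau_j(\hat\beta_j-\mu_*\beta_{0,j}).
$$

The next result recovers Theorems 3.2 and 3.3 of Sterzinger and Kosmidis (2023).

**Corollary 3.3.** *Let $\alpha\in(0,1)$ and let $(\mu_*,b_*,\sigma_*)$ solve (3).*

*(a) If $s_j=O(1)$, then $t_j/\sigma_*$ converges in distribution to $\mathrm N(0,1)$.*

*(b) If the condition number of $\Sigma$ is bounded, the empirical distribution function of the $t_j/\sigma_*$ converges pointwise in probability to that of $\mathrm N(0,1)$. If, in addition, $(s_1,\ldots,s_p)$ satisfies the conditions on $\beta_0$ in Theorem 3.1, then $p^{-1}\sum_j\psi(t_j,s_j)\to\mathrm E\{\psi(\sigma_*G,\bar\beta)\}$ in probability, for every pseudo-Lipschitz $\psi$ of order 2.*

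## 4 Concluding remarks

The proof conditions on the responses, so their discontinuity plays no role and no smoothing is needed. Normality of the covariates, on the other hand, is used in an essential way.

As in the original theorem, we start from a solution of (3). Existence of solutions is studied by Koriyama and Bellec (2025) for ML, and by Sterzinger (2026) for MDYPL with an intercept. We have not treated fitted intercepts or penalized likelihood ratio statistics.

---

# Supplementary Material

## S1 Proof of Theorem 3.2

Write $\phi_k$ for the $\mathrm N(0,I_k)$ density, $S^d$ for the unit sphere of $\mathbb R^{d+1}$ and $|S^d|$ for its area. For a symmetric matrix $K$, let $e_d(K)$ be the $d$th elementary symmetric polynomial of its eigenvalues.

### S1.1 An injective map

Let $\Omega$ be the set of $v\notin\operatorname{span}(z)$ such that $F$ attains its minimum over $\operatorname{span}(z,v)$ at a point $\eta=\mu z+rv$ with $r>0$ and $u=\nabla F(\eta)\neq0$. The pair $(\mu,r)$ is determined by

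$$
z^\top u=v^\top u=0. \tag{S1}
$$

The Jacobian of (S1) in $(\mu,r)$ is $[z,v]^\top\nabla^2F(\eta)[z,v]$, which is positive definite. By the implicit function theorem, $\Omega$ is open and $\mu,r,\eta,u$ are continuously differentiable functions of $v$. Define

$$
c(v)=u/\|u\|,\qquad T(v)=v+\sqrt d\,c(v),\qquad\text{so that}\quad\|T(v)\|^2=\|v\|^2+d.
$$

On $\mathcal E$, the point $\hat\eta$ also minimises $F$ over $\operatorname{span}(z,\hat v)$. Therefore $\hat v\in\Omega$, $\hat g=T(\hat v)$ and $W^\top c(\hat v)=0$.

The map $T$ is injective. Suppose that $T(v)=T(v')$, and mark the quantities belonging to $v'$ with a prime. Then $\|v\|=\|v'\|$, and taking the inner product with $v$ gives

$$
\sqrt d\,v^\top c'=\|v\|^2-v^\top v'\ge0.
$$

Likewise $v'^\top c\ge0$. By (S1),

$$
(\eta-\eta')^\top(u-u')=-r\,v^\top u'-r'\,v'^\top u\le0.
$$

Strict convexity forces $\eta=\eta'$. Hence $c=c'$ and $v=v'$.

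### S1.2 Its Jacobian

Let $D$ denote differentiation in $v$, and put $P=I_n-cc^\top$. Then $Dc=P\,Du/\|u\|$. Define $K=K(v)=(Dc)P=P(Dc)P$.

For $\xi\perp c$, use a dot for the derivative in direction $\xi$. Then $\dot\eta=\dot\mu z+\dot rv+r\xi$ and $\dot u=\nabla^2F(\eta)\dot\eta$. Differentiating (S1) gives $z^\top\dot u=0$ and $v^\top\dot u=-\xi^\top u=0$. For two such directions, therefore,

$$
\dot\eta_1^\top\nabla^2F(\eta)\,\dot\eta_2=\dot\eta_1^\top\dot u_2=r\,\xi_1^\top\dot u_2=r\|u\|\,\xi_1^\top K\xi_2 .
$$

So $K$ is symmetric and positive semidefinite. Moreover, $\xi^\top K\xi>0$ if $\xi\perp c$ and $\xi\notin\operatorname{span}(z,v)$, because then $\dot\eta\ne0$.

Using $Dc=P\,Dc$ and the identity $\det(I+AB)=\det(I+BA)$, we obtain

$$
\det DT=\det(I_n+\sqrt d\,K)=\sum_{k=0}^n d^{k/2}e_k(K)\ \ge\ d^{d/2}e_d(K). \tag{S2}
$$

### S1.3 A Kac–Rice inequality

For $\omega\in S^d$, let the columns of $Q_\omega$ be an orthonormal basis of $\omega^\perp$, and put $v=W\omega$ and $B=WQ_\omega$. For $\varepsilon>0$, define

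$$
I_\varepsilon(\omega)=f\{T(v)\}\;\varepsilon^{-d}\phi_d\{B^\top c(v)/\varepsilon\}\;\det\{B^\top K(v)B\}
$$

if $v\in\Omega$, and $I_\varepsilon(\omega)=0$ otherwise. This quantity is nonnegative and does not depend on the choice of basis. We claim that

$$
f(\hat g)\le\liminf_{\varepsilon\to0}\int_{S^d}I_\varepsilon(\omega)\,d\omega\qquad\text{on }\mathcal E. \tag{S3}
$$

Choose $Q_\omega$ continuously near $\hat\omega$, and let $\hat B=WQ_{\hat\omega}$. The columns of $\hat B$ are orthogonal to $c(\hat v)$, and $[z,\hat v,\hat B]$ has full column rank. By Section S1.2, the matrix $A=\hat B^\top K(\hat v)\hat B=\hat B^\top Dc(\hat v)\hat B$ is positive definite.

Parametrise the hemisphere around $\hat\omega$ by $t\in\mathbb R^d$, through

$$
\omega=\frac{\hat\omega+\varepsilon Q_{\hat\omega}t}{(1+\varepsilon^2\|t\|^2)^{1/2}},\qquad d\omega=\frac{\varepsilon^d\,dt}{(1+\varepsilon^2\|t\|^2)^{(d+1)/2}}.
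$$

For fixed $t$ and $\varepsilon\to0$, we have $v=\hat v+\varepsilon\hat Bt+o(\varepsilon)$. Since $W^\top c(\hat v)=0$,

$$
B^\top c(v)/\varepsilon=B^\top\{c(v)-c(\hat v)\}/\varepsilon\to At.
$$

By Fatou's lemma, the right side of (S3) is at least $f(\hat g)\int\phi_d(At)\det A\,dt=f(\hat g)$, as claimed.

Now fix $\omega$ and average over $W$. The vector $v$ and the matrix $B$ are independent, with independent $\mathrm N(0,1)$ entries. Given $v\in\Omega$, the vector $B^\top c\sim\mathrm N(0,I_d)$ is independent of $PB$, and hence of $B^\top KB$. Their conditional contributions are

$$
\mathrm E\{\varepsilon^{-d}\phi_d(B^\top c/\varepsilon)\mid v\}=\{2\pi(1+\varepsilon^2)\}^{-d/2},\qquad \mathrm E\{\det(B^\top KB)\mid v\}=d!\,e_d(K).
$$

For the second identity, rotate so that $K$ is diagonal and expand by the Cauchy–Binet formula. Each $d\times d$ minor of $B$ has mean square $d!$.

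Taking expectations in (S3), Fatou's lemma and Tonelli's theorem give

$$
\mathrm E\{f(\hat g)\mathbf 1_{\mathcal E}\}\le\frac{|S^d|\,d!}{(2\pi)^{d/2}}\int_\Omega f\{T(v)\}\,e_d\{K(v)\}\,\phi_n(v)\,dv. \tag{S4}
$$

### S1.4 Change of variables

Insert (S2) and $\phi_n(v)=e^{d/2}\phi_n\{T(v)\}$ into (S4). Since $T$ is injective,

$$
\mathrm E\{f(\hat g)\mathbf 1_{\mathcal E}\}\le C_d\int_\Omega f\{T(v)\}\,\phi_n\{T(v)\}\det DT(v)\,dv\le C_d\,\mathrm E\{f(g)\},
$$

where $C_d=|S^d|\,d!\,\{e/(2\pi d)\}^{d/2}$. The formula $|S^d|=2\pi^{(d+1)/2}/\Gamma\{(d+1)/2\}$, the duplication formula and Stirling's bound give

$$
C_d=2\,\Gamma(d/2+1)\,(2e/d)^{d/2}\le2\sqrt{\pi d}\;e^{1/(6d)}<5\sqrt d .\qquad\blacksquare
$$

## S2 Proof of Theorem 3.1

### S2.1 Preamble

We use two standard facts.

**(A)** Independent centred variables satisfy $\mathrm E(\sum_iA_i)^4\le3\{\sum_i(\mathrm EA_i^4)^{1/2}\}^2$. Any sequence of random variables with summable fourth moments tends to zero almost surely.

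**(B)** Suppose that probability measures on $\mathbb R^k$ converge weakly, and that their second moments converge to the finite second moment of the limit. Then, by uniform integrability, the integrals of every continuous function of at most quadratic growth converge.

Until Section S2.6, let $\alpha<1$. Take $n$ large enough that $\beta_0\ne0$ and $3\le p<n$. Let the columns of $Q$ be an orthonormal basis of $\beta_0^\perp$, and put

$$
z=X\beta_0,\qquad W=\sqrt n\,XQ,\qquad d=p-2.
$$

The matrix $W$ has independent $\mathrm N(0,1)$ entries and is independent of $(z,y)$. Write

$$
\hat\beta=\hat\mu\beta_0+\sqrt n\,\hat r\,Q\hat\omega,\qquad\hat r\ge0,\quad\|\hat\omega\|=1. \tag{S5}
$$

Then $\hat\eta=X\hat\beta=\hat\mu z+\hat rW\hat\omega$. Conditionally on $(z,y)$, we are in the setting of Theorem 3.2 with the $F$ of (2).

The event $\mathcal E$ has probability one. Indeed, the only zero $\eta^\circ$ of $\nabla F$ has entries $\pm\log\{(1+\alpha)/(1-\alpha)\}$, so almost surely it is not a multiple of $z$. As $p<n$, the matrix $[\eta^\circ,z,W]$ almost surely has full column rank, and so $\hat u\ne0$. If $\hat r=0$, then $W^\top u_0=0$, where $u_0\neq0$ is the gradient at the minimiser of $F$ over $\operatorname{span}(z)$. Since $u_0$ depends only on $(z,y)$, this has probability zero.

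### S2.2 A law of large numbers

Let $Y\in\{0,1\}$ satisfy $\Pr(Y=1\mid Z,G)=\zeta'(Z)$, and let $\hat g$ be as in (5).

**Lemma S1.** *Almost surely, for all continuous $\varphi$ of at most quadratic growth,*

$$
\frac1n\sum_{i=1}^n\varphi(z_i,y_i,\hat g_i)\to\mathrm E\{\varphi(Z,Y,G)\}.
$$

*Proof.* Fix $\varphi$, and let $g\sim\mathrm N(0,I_n)$ be independent of $(z,y)$. The variables $\varphi(z_i,y_i,g_i)$ are independent and identically distributed, with fourth moments bounded in $n$. By (iii) and dominated convergence, their mean $m_n$ tends to $\mathrm E\{\varphi(Z,Y,G)\}$. Theorem 3.2, applied given $(z,y)$, and (A) yield

$$
\mathrm E\Big\{\frac1n\sum_i\varphi(z_i,y_i,\hat g_i)-m_n\Big\}^4\le5\sqrt d\;\mathrm E\Big\{\frac1n\sum_i\varphi(z_i,y_i,g_i)-m_n\Big\}^4=O(n^{-3/2}).
$$

This is summable, so the claim holds for each fixed $\varphi$. Apply it to the squared norm and to a countable family of bounded continuous functions that determines weak convergence. Then (B) gives it for all $\varphi$ at once. $\blacksquare$

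### S2.3 The state evolution equations as orthogonality relations

Put $r_*=\sqrt\kappa\,\sigma_*$ and $Y^*=\alpha Y+(1-\alpha)/2$. Define $H$ and $U$, as functions of $(Z,Y,G)$, by

$$
H+b_*U=\mu_*Z+r_*G,\qquad U=\zeta'(H)-Y^*.
$$

That is, $H=\operatorname{prox}_{b_*\zeta}(\mu_*Z+r_*G+b_*Y^*)$, which equals $H_1$ when $Y=1$. Both functions are Lipschitz, and $\partial H/\partial G=r_*/\{1+b_*\zeta''(H)\}$.

The map $(Z,Y,G)\mapsto(-Z,1-Y,-G)$ preserves the joint distribution and changes the signs of $H$ and $U$. It leaves $ZU$, $\zeta''(H)$ and $U^2$ unchanged. The expectation of any such invariant quantity is twice its contribution from $Y=1$, so (3) reads

$$
\mathrm E(ZU)=0,\qquad\mathrm E\Big\{\frac1{1+b_*\zeta''(H)}\Big\}=1-\kappa,\qquad b_*^2\,\mathrm E(U^2)=\kappa r_*^2.
$$

If $r_*=0$, then $U=0$ and $\zeta'(\mu_*Z)=Y^*$ almost surely. This is impossible, because $Y$ is random given $Z$. So $r_*>0$, and we may put $\lambda=b_*/r_*$ and $V=G-\lambda U$. Then $H=\mu_*Z+r_*V$.

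Gaussian integration by parts turns the second equation into $\mathrm E(GV)=1-\kappa$, that is, $\lambda\mathrm E(GU)=\kappa$. The third equation says that $\lambda^2\mathrm E(U^2)=\kappa$. Consequently,

$$
\mathrm E(ZU)=\mathrm E(VU)=0,\qquad\mathrm E(V^2)=\mathrm E(GV)=1-\kappa. \tag{S6}
$$

### S2.4 Convergence of the two scalars

**Lemma S2.** *Almost surely, $\hat\mu\to\mu_*$ and $\hat r\to r_*$.*

*Proof.* Fix an outcome for which Lemma S1 holds; the rest of the argument is deterministic. Write $\langle a,a'\rangle=a^\top a'/n$ and $|a|_n^2=\langle a,a\rangle$.

Let $\eta_*,u_*,v_*\in\mathbb R^n$ have as entries the functions $H,U,V$ evaluated at $(z_i,y_i,\hat g_i)$. Put $\hat\lambda=\sqrt d/\|\hat u\|$. Since $|\hat u_i|\le1$, the sequence $1/\hat\lambda$ is bounded. We have

$$
\hat\eta=\hat\mu z+\hat r\hat v,\qquad\eta_*=\mu_*z+r_*v_*,\qquad\hat v+\hat\lambda\hat u=\hat g=v_*+\lambda u_*. \tag{S7}
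$$

The likelihood equations, Lemma S1 and (S6) give

$$
\begin{aligned}
&\langle z,\hat u\rangle=\langle\hat v,\hat u\rangle=0,&&|\hat v|_n^2=|\hat g|_n^2-d/n\to1-\kappa,\\
&\langle z,u_*\rangle\to0,\quad\langle v_*,u_*\rangle\to0,&&|v_*|_n^2\to1-\kappa.
\end{aligned}
$$

Let $\Delta=|\hat v-v_*|_n^2/2=1-\kappa-\langle\hat v,v_*\rangle+o(1)$. Taking inner products of the last identity in (S7) with $\hat v$ and with $v_*$ yields

$$
\lambda\langle\hat v,u_*\rangle=\Delta+o(1),\qquad\hat\lambda\langle v_*,\hat u\rangle=\Delta+o(1).
$$

Define

$$
R=1+|\hat\mu-\mu_*|+|\hat r-r_*|,\qquad M=\langle\hat\eta-\eta_*,\hat u-u_*\rangle=\langle\hat\eta-\eta_*,\zeta'(\hat\eta)-\zeta'(\eta_*)\rangle.
$$

Expanding $M$ by means of (S7) and the relations above gives

$$
M+\Big(\frac{\hat r}{\lambda}+\frac{r_*}{\hat\lambda}\Big)\Delta=o(R).
$$

All terms on the left are nonnegative, as $\zeta'$ is increasing. Hence $M/R\to0$ and $\hat r\Delta/R\to0$. Since $\hat r/R$ is bounded, also $(\hat r/R)^2\Delta\to0$.

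Consider any subsequence along which the bounded pair $(\hat\mu-\mu_*,\hat r-r_*)/R$ converges, say to $(a_1,a_2)$. The vector

$$
\delta=\frac{\hat\eta-\eta_*}{R}=\frac{\hat\mu-\mu_*}{R}\,z+\frac{\hat r-r_*}{R}\,v_*+\frac{\hat r}{R}\,(\hat v-v_*)
$$

then satisfies $|\delta-a_1z-a_2v_*|_n\to0$. Because $R\ge1$ and $\zeta'$ is increasing,

$$
0\le\langle\delta,\zeta'(\eta_*+\delta)-\zeta'(\eta_*)\rangle\le\langle\delta,\zeta'(\eta_*+R\delta)-\zeta'(\eta_*)\rangle=M/R\to0.
$$

As $\zeta'$ is bounded and Lipschitz, we may replace $\delta$ by $a_1z+a_2v_*$ in the first inner product. With $\Xi=a_1Z+a_2V$, Lemma S1 then gives

$$
\mathrm E[\Xi\,\{\zeta'(H+\Xi)-\zeta'(H)\}]=0.
$$

Since $\zeta'$ is strictly increasing, $\Xi=0$ almost surely. By (S6), $0=\mathrm E(G\Xi)=a_2(1-\kappa)$. Thus $a_2=0$, and then $a_1=0$.

Every limit point of the pair is therefore zero. The sum of the absolute values of its entries is $1-1/R$, so $R\to1$. $\blacksquare$

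### S2.5 From the scalars to the coordinates

For an orthogonal matrix $\Theta$, replacing $W$ by $W\Theta$ preserves the distribution of $(z,y,W)$ and replaces $\hat\omega$ by $\Theta^\top\hat\omega$. So $\hat\omega$ is uniform on $S^d$.

Enlarge the probability space to carry, for each $n$, variables $\chi>0$ and $G_0$ with $\chi^2\sim\chi^2_{p-1}$ and $G_0\sim\mathrm N(0,1)$, independent of each other and of the data. Then

$$
h=\chi\,Q\hat\omega+G_0\,\beta_0/\|\beta_0\|\sim\mathrm N(0,I_p).
$$

By (A), almost surely $\chi^2/n\to\kappa$, $G_0/\|\beta_0\|\to0$ and $\|h\|^2/p\to1$. Thus (S5) and Lemma S2 give

$$
\hat\beta=\tilde\mu\beta_0+\tilde\sigma h,\qquad\tilde\sigma=\frac{\sqrt n\,\hat r}{\chi}\xrightarrow{\mathrm{a.s.}}\sigma_*,\qquad\tilde\mu=\hat\mu-\frac{\tilde\sigma G_0}{\|\beta_0\|}\xrightarrow{\mathrm{a.s.}}\mu_*. \tag{S8}
$$

In particular, $\|\hat\beta-\mu_*\beta_0-\sigma_*h\|^2/p\to0$ almost surely. By the pseudo-Lipschitz property and the Cauchy–Schwarz inequality, it suffices to prove (4) for the average $p^{-1}\sum_j\psi(\sigma_*h_j,\beta_{0,j})$.

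The terms of this average are independent, and

$$
|\psi(\sigma_*h_j,\beta_{0,j})-\psi(0,\beta_{0,j})|\le L_\psi(1+\sigma_*|h_j|+2|\beta_{0,j}|)\,\sigma_*|h_j|.
$$

So the $j$th term has fourth central moment at most a constant times $(1+\beta_{0,j}^2)^2$. By (A), the average has fourth central moment $O\{p^{-4}(p+\|\beta_0\|^2)^2\}=O(n^{-2})$. It therefore differs from its mean by $o(1)$ almost surely.

That mean is $p^{-1}\sum_j\bar\psi(\beta_{0,j})$, where $\bar\psi(t)=\mathrm E\{\psi(\sigma_*G,t)\}$ is continuous and of at most quadratic growth. By (B), it converges to $\mathrm E\{\psi(\sigma_*G,\bar\beta)\}$. This proves (4).

### S2.6 Maximum likelihood

If $\alpha=1$, then $\nabla F$ has no zero, and $\hat r=0$ is excluded as in Section S2.1. So $\mathcal E$ is, up to a null set, the event that the estimate exists. Insert $\mathbf 1_{\mathcal E}$ on the left of the moment bound in Lemma S1. Lemmas S1 and S2 then hold along those $n$ for which $\mathcal E$ occurs.

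The event $\mathcal E$ is invariant under $W\mapsto W\Theta$, so $\hat\omega$ is uniform given $\mathcal E$. Off $\mathcal E$, let $\hat\omega$ be an independent uniform vector. Section S2.5 now applies along the same $n$. $\blacksquare$

## S3 Proof of Corollary 3.3

Write $\Sigma=LL^\top$. The covariates $L^{-1}x_i/\sqrt n$ and the signal $\sqrt nL^\top\beta_0$ satisfy (i)–(iii), and the corresponding estimator is $\sqrt nL^\top\hat\beta$. The representation (S8) used only (i)–(iii) and the solution of (3). Hence

$$
t_j=(\tilde\mu-\mu_*)s_j+\tilde\sigma k_j,\qquad k_j=\tau_j(L^{-\top}h)_j\sim\mathrm N(0,1).
$$

Part (a) follows from Slutsky's lemma.

For (b), let $\rho$ bound the condition number of $\Sigma$. Since $\tau_j^2\le\lambda_{\max}(\Sigma)$, the covariance matrix of $k$ has operator norm at most $\rho$, and $\|s\|^2\le n\rho\,\beta_0^\top\Sigma\beta_0=O(p)$. As in Section S2.5, replacing $t_j$ by $\sigma_*k_j$ changes $p^{-1}\sum_j\psi(t_j,s_j)$ by $o_p(1)$.

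The Gaussian Poincaré inequality states that $\operatorname{var}f(h)\le\mathrm E\|\nabla f(h)\|^2$ for locally Lipschitz $f$. It bounds the variance of $p^{-1}\sum_j\psi(\sigma_*k_j,s_j)$ by a constant times $\rho\,p^{-2}(p+\|s\|^2)=O(1/p)$. The mean is $p^{-1}\sum_j\bar\psi(s_j)$, which converges by (B) under the additional hypothesis.

If $\psi$ depends only on its first argument, that mean is constant and the additional hypothesis is not needed. Bounding an indicator above and below by Lipschitz functions gives the statement about distribution functions. $\blacksquare$
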